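\documentclass[pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Exact Statistics of Rydberg Blockade Modeled by Random Sequential Adsorption on Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The blockade in an ultracold Rydberg gas is naturally modeled by Random Sequential Adsorption (RSA) on a Random Geometric Graph (RGG). In two or more dimensions, this process has been described by simulations, by low-density expansions, and by solvable substitutes without an error guarantee, such as the Decomposed Random Intersection Graph of Rutten and Sanders. We treat the RGG itself, in every dimension and at every mean degree $c$. We express its jamming limit as an explicit series whose first $k$ terms have error at most $2(c/(1+c))^k$. The series converges uniformly in $c$ and gives an exact formula for the saturation coverage of discs and spheres. We next construct an intersection graph that has exactly the same fluid limit as the RGG at all densities. Finally, we obtain convergent series for all correlation functions and for the Mandel Q parameter. These replace an earlier heuristic for the pair-correlation function.
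\end{abstract}

\maketitle

\section{Introduction}

An atom that is excited to a Rydberg state shifts its neighbors out of resonance, and so prevents their excitation. This blockade underlies proposals for quantum computing \cite{lukin,saffman}, and it is visible in the counting statistics of ultracold gases \cite{liebisch}. Its simplest spatial description is Random Sequential Adsorption (RSA) on a Random Geometric Graph (RGG): atoms are scattered uniformly and visited in random order, and an atom is excited unless an excited atom lies within the blockade radius. Simulations by Rutten and Sanders \cite{rs} indicate that this classical process follows the long-time statistics of the quantum dynamics.

RSA is solved on the line \cite{renyi}. In higher dimensions there are laws of large numbers and central limit theorems \cite{py,spy}, but they do not evaluate the limiting constants. One response has been to exchange the RGG for a solvable graph. Sanders, Jonckheere and Kokkelmans used the Erd\H{o}s--R\'enyi Random Graph (ERRG) \cite{sjk}, and Dhara, van Leeuwaarden and Mukherjee added local clustering \cite{dlm}. Rutten and Sanders introduced the Decomposed Random Intersection Graph (DRIG), which matches three features of the RGG, and proved its jamming limit and fluid limit \cite{rs}. For all of these graphs, agreement with the RGG rests on simulation.

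A second response has been to expand in the density \cite{st,dwj,tst,evans}. Such expansions are controlled at low density \cite{gs}, and are continued beyond it by changes of variables and Pad\'e approximants \cite{bk,dwj}. Wang's review asks whether the coefficients yield good approximations on the entire time axis, and notes that the evidence is numerical and that a proof is missing \cite[Sec.~2.6]{wang}.

Two questions therefore arise. Can the statistics of RSA on the RGG be written down explicitly at all densities, with a proven error? And is there a solvable random graph whose fluid limit is exactly that of the RGG? We answer both affirmatively by studying
\begin{itemize}
\item[I.] RSA on an RGG in any dimension; and
\item[II.] RSA on a Weighted Intersection Graph (WIG), in which each vertex holds a single attribute.
\end{itemize}
Theorem~\ref{thm:jam} gives the jamming limit of model I as a series that converges at every density, including saturation. Theorem~\ref{thm:fluid} shows that models I and II have the same fluid limit for one choice of weights, which does not depend on the density. Theorem~\ref{thm:finite} reduces to finitely many weights. Theorem~\ref{thm:corr} gives the full law of the excited atoms, their correlation functions, and the Mandel Q parameter.

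On the mathematical side, we start from the hierarchy of rate equations for empty regions, which is classical \cite{evans,dwj} and was derived for generating functionals by Nguyen and Baccelli \cite{nb}. Its signs make every void probability a Laplace transform of a positive measure, and bounds on Laguerre polynomials then control a resummed series. Two further arguments are needed. To reach saturation, we bound the probability of nearly closed holes by a scaling argument. Correlation functions are not Laplace transforms of positive measures, so we obtain them by adding point masses to the arrival intensity and differentiating with Markov's polynomial inequality.

Section~\ref{sec:models} defines the models and Section~\ref{sec:results} states the jamming and fluid limits. Section~\ref{sec:corr} treats correlations, Section~\ref{sec:comp} compares with earlier approaches, and Section~\ref{sec:concl} lists open problems. All proofs are in the Appendices.

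\section{Models}
\label{sec:models}

\subsection{RGGs, and RSA}

Fix a dimension $d\ge1$; Ref.~\cite{rs} has $d=2$. Let $r$ be the blockade radius, and choose the unit of length so that the ball $B_x=\{y:|y-x|\le r\}$ has volume one. For $c>0$, place $n$ vertices independently and uniformly on a cubic torus of volume $n/c$, and join two vertices if their distance is at most $r$. The mean degree of this RGG tends to $c$ as $n\to\infty$.

RSA on a graph starts with all vertices \textsc{unaffected}. In each step, a uniformly chosen \textsc{unaffected} vertex becomes \textsc{excited} and its \textsc{unaffected} neighbors become \textsc{blocked}. Let $U(i)$ be the number of \textsc{unaffected} vertices after $i$ steps, and let $T^*$ be the first step at which $U=0$. We set $U(i)=0$ for $i>T^*$. Thus $T^*$ is the number of \textsc{excited} vertices in the \emph{jamming limit}.

\subsection{The process in infinite volume}

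Let points arrive in $\R^d$ as a Poisson process of unit intensity in space and time. An arrival at $x$ is accepted if $B_x$ contains no point that was accepted earlier. Write $\eta_t$ for the set of points accepted by time $t\in[0,\infty]$, and $\rho(t)$ for its intensity. Time $t$ in this process corresponds to mean degree $c=t$ in the RGG. The \emph{saturation coverage} $\theta_d=2^{-d}\rho(\infty)$ is the fraction of space covered by balls of diameter $r$ centered on $\eta_\infty$.

All of our formulas are built from one family of volumes. In a sequence $x_1,\dots,x_j$ of points, call $x_i$ a \emph{record} if it lies outside $B_{x_1}\cup\dots\cup B_{x_{i-1}}$. For a bounded Borel set $D$, let $m_j(D)$ be the volume of the set of sequences whose records all lie in $D$. That is, $m_0(D)=1$ and
\begin{equation}
m_j(D)=\int_{D_0}\dd x_1\int_{D_1}\dd x_2\cdots\int_{D_{j-1}}\dd x_j,
\qquad D_i=D\cup B_{x_1}\cup\dots\cup B_{x_i}.
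\label{eq:mj}
\end{equation}
We abbreviate $m_j=m_j(B_0)$. These are the Taylor coefficients of Dickman, Wang and Jensen \cite{dwj}. One has $m_0=m_1=1$ and $m_2=2-\alpha$, where $\alpha=\int_{B_0}|B_0\cap B_y|\dd y$ is the clustering coefficient. For $d=2$,
\begin{equation}
m_2=1+\frac{3\sqrt3}{4\pi},\qquad m_3=1+\frac{7\sqrt3}{4\pi}+\frac{11}{2\pi^2};
\label{eq:disc}
\end{equation}
see \cite{st,dwj} and \cite[Table~2]{wang}, which lists $2^jm_j$.

\subsection{WIGs}

Let $\tilde\nu$ be a probability measure on $(0,\infty)$ with $\tilde Z=\int\lambda^{-1}\tilde\nu(\mathrm d\lambda)<\infty$. Create $\lceil n\tilde Z/c\rceil$ attributes, and give them independent weights with law $\lambda^{-1}\tilde\nu(\mathrm d\lambda)/\tilde Z$. Each of the $n$ vertices independently picks one attribute, with probability proportional to its weight. Vertices that pick the same attribute are joined. We call the result the WIG with parameters $(c,\tilde\nu)$. It is a disjoint union of cliques, so RSA excites exactly one vertex for each attribute that was picked.

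\section{Results}
\label{sec:results}

Throughout, $C$ and $\kappa$ denote positive constants that depend only on $d$.

\subsection{Jamming limit}

For $k\ge1$, define
\begin{equation}
a_k=\sum_{j=0}^{k-1}(-1)^j\binom{k-1}{j}\frac{m_j}{(j+1)!}.
\label{eq:ak}
\end{equation}
We prove the following in Appendix~\ref{app:jam}.

\begin{theorem}[Jamming limit of the RGG]
\label{thm:jam}
For every $d\ge1$ and $c>0$, $T^*/n$ converges in probability to
\begin{equation}
J(c)=\frac{\rho(c)}{c}=\frac1c\sum_{k=1}^\infty a_k\Bigl(\frac{c}{1+c}\Bigr)^k .
\label{eq:J}
\end{equation}
If $J^{[k]}(c)$ denotes the sum of the first $k$ terms, then
\begin{equation}
|J(c)-J^{[k]}(c)|\le2\Bigl(\frac{c}{1+c}\Bigr)^k
\quad\text{and}\quad
\sup_{c>0}\frac{|J(c)-J^{[k]}(c)|}{J(c)}\le Ck^{-\kappa}.
\label{eq:Jerr}
\end{equation}
The series also converges at saturation:
\begin{equation}
\theta_d=2^{-d}\sum_{k=1}^\infty a_k
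=2^{-d}\lim_{k\to\infty}\sum_{j=1}^k(-1)^{j-1}\binom kj\frac{m_{j-1}}{j!}.
\label{eq:theta}
\end{equation}
\end{theorem}

Equation~\eqref{eq:J} is the Euler transform of the density expansion. Transforms of this kind have long been used numerically \cite{bk,wang}. Theorem~\ref{thm:jam} proves that this one converges to the right answer on the whole axis, which settles Wang's question for discs and spheres.

Note that replacing $m_j$ by its upper bound $j!$ gives $a_k=1/k$, and hence the ERRG formula $\log(1+c)/c$ of \cite{sjk}. The effect of geometry lies entirely in the gap between $m_j$ and $j!$.

\subsection{Fluid limits}

The next theorem describes the whole trajectory and identifies an exact substitute for the RGG. Its proof is in Appendix~\ref{app:fluid}.

\begin{theorem}[Fluid limit of the RGG, and equivalence to a WIG]
\label{thm:fluid}
There is a unique probability measure $\nu$ on $(0,\infty)$ with moments $m_0,m_1,\dots$. It satisfies $\int\lambda^{-1}\nu(\mathrm d\lambda)=2^d\theta_d$ and
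\begin{equation}
\rho(t)=\int\frac{1-e^{-\lambda t}}{\lambda}\,\nu(\mathrm d\lambda),
\qquad
\Phi(t):=\rho'(t)=\int e^{-\lambda t}\,\nu(\mathrm d\lambda).
\label{eq:rep}
\end{equation}
Fix $c>0$, and define $u:[0,1]\to[0,1]$ by
\begin{equation}
u\bigl(\rho(t)/c\bigr)=(1-t/c)\,\Phi(t)\quad(0\le t\le c),\qquad u(s)=0\quad(s\ge J(c)).
\end{equation}
Then, both on the RGG and on the WIG with parameters $(c,\nu)$, we have $T^*/n\to J(c)$ in probability and, for every $\varepsilon>0$,
\begin{equation}
\P\Bigl[\sup_{s\in[0,1]}\Bigl|\frac{U(\lfloor sn\rfloor)}{n}-u(s)\Bigr|>\varepsilon\Bigr]\to0
\quad\text{as } n\to\infty .
\label{eq:fluid}
\end{equation}
No other weight measure reproduces $J(c)$ for all $c$.
\end{theorem}

The convergence in \eqref{eq:fluid} includes the hitting time. The equivalence concerns fluid limits only; we do not claim that the two graphs have the same fluctuations.

\subsection{Finitely many weights}

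Let $\nu_k=\sum_{i=1}^kp_i\delta_{\lambda_i}$ be the $k$-point Gauss quadrature rule of $\nu$. It is the probability measure with $k$ atoms that has moments $m_0,\dots,m_{2k-1}$, so it can be computed from these numbers alone. Gauss rules are a classical way to bound Laplace transforms \cite{gordon}. Here they give a sequence of solvable graphs that converges uniformly in the density, as we show in Appendix~\ref{app:finite}.

\begin{theorem}[Closed-form approximations]
\label{thm:finite}
The jamming limit of the WIG with parameters $(c,\nu_k)$ is
\begin{equation}
J_k(c)=\sum_{i=1}^kp_i\,\frac{1-e^{-c\lambda_i}}{c\lambda_i}.
\end{equation}
For every $c>0$, we have $J_1(c)\le J_2(c)\le\dots\le J(c)$, and
\begin{equation}
J(c)-J_k(c)\le4\Bigl(\frac{c}{1+c}\Bigr)^{2k},
\qquad
\sup_{c>0}\frac{J(c)-J_k(c)}{J(c)}\le Ck^{-\kappa}.
\end{equation}
\end{theorem}

\subsection{Actual time}

Suppose that each \textsc{unaffected} atom is excited at rate $\Gamma$. This amounts to giving the atoms independent exponential clocks. The map $\tau\mapsto c(1-e^{-\Gamma\tau})$ turns these into the uniform arrival times of Lemma~\ref{lem:local}. The fraction of \textsc{excited} atoms at time $\tau$ therefore converges in probability to $\rho\bigl(c(1-e^{-\Gamma\tau})\bigr)/c$.

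\section{Correlations}
\label{sec:corr}

Let $\mathbf y=(y_1,\dots,y_q)$ be distinct points. Add one extra arrival at each $y_i$, at independent uniform times in $[0,t]$, and let $\rho_q(\mathbf y;t)$ be $t^q$ times the probability that all $q$ are accepted. By the Mecke equation \cite{lp}, $\rho_q$ is the $q$-point correlation function of $\eta_t$. The Mandel Q parameter of a large observation region is
\begin{equation}
Q(t)=\lim_{W\uparrow\R^d}\frac{\operatorname{Var}[\#(\eta_t\cap W)]}{\E[\#(\eta_t\cap W)]}-1,
\end{equation}
where $W$ runs through balls.

Consider the sequences of length $j$ in which $y_1,\dots,y_q$ occupy $q$ of the positions and are the only records. Let $n_j(\mathbf y)$ be the volume of the admissible values of the other $j-q$ entries, summed over the positions of the $y_i$. Put
\begin{equation}
\ell_k(D)=\sum_{j=0}^k(-1)^j\binom kj\frac{m_j(D)}{j!},
\qquad
b_k(\mathbf y)=\sum_{j=q}^k(-1)^{j-q}\binom kj\frac{n_j(\mathbf y)}{j!}.
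\label{eq:coef}
\end{equation}

\begin{theorem}[Law, correlation functions and Mandel Q parameter]
\label{thm:corr}
Let $0<t<\infty$ and $w=t/(1+t)$.
\begin{itemize}
\item[(i)] For every bounded Borel set $D$, we have $|\ell_k(D)|\le2^{|D|}$ and
\begin{equation}
\P[\eta_t\cap D=\emptyset]=(1-w)\sum_{k=0}^\infty\ell_k(D)w^k,
\qquad
\P[\eta_\infty\cap D=\emptyset]=\lim_{k\to\infty}\ell_k(D).
\end{equation}
\item[(ii)] For every $q\ge1$ and $\mathbf y$, we have $|b_k(\mathbf y)|\le(8k^2)^q/q!$ and
\begin{equation}
\rho_q(\mathbf y;t)=(1-w)\sum_{k=q}^\infty b_k(\mathbf y)w^k .
\end{equation}
\item[(iii)] The function $b_k(0,y)$ equals a constant $\bar b_k$ for $|y|>kr$. The numbers $s_k=\int_{|y|\le kr}(b_k(0,y)-\bar b_k)\dd y$ satisfy $|s_k|\le64k^{d+4}$, and
\begin{equation}
Q(t)=\frac{1-w}{\rho(t)}\sum_{k=2}^\infty s_kw^k .
\end{equation}
\item[(iv)] In the jamming limit of the RGG, as $n\to\infty$,
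\begin{equation}
\frac{\P[v,v'\text{ are excited}\mid v'\text{ lies at displacement }y\text{ from }v]}{\P[v\text{ is excited}]^2}
\to\frac{\rho_2(0,y;c)}{\rho(c)^2}.
\end{equation}
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:corr}. Void probabilities determine a simple point process \cite[Ch.~6]{lp}, so part (i) specifies the entire law, also at saturation. Averaging part (iv) over an annulus gives the normalized pair-correlation function that \cite[Heuristic~1]{rs} approximates for distances up to $2r$. Parts (ii) and (iv) give it exactly at all distances.

As an example, for $|y|>r$ one finds $n_2(0,y)=2$ and $n_3(0,y)=6-4|B_0\cap B_y|$. Hence $s_2=-1$ and $s_3=-(4+2\alpha)/3$.

\section{Comparisons}
\label{sec:comp}

\subsection{Comparison with the DRIG}

Take $d=2$. Let $J_{\mathrm{DRIG}}(c)$ be the jamming limit given by \cite[Theorem~1]{rs}, with the mean degree, the fraction of isolated vertices and the clustering coefficient matched to the RGG as prescribed there. Appendix~\ref{app:comp} shows that
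\begin{equation}
J(c)-J_{\mathrm{DRIG}}(c)=\frac{6-5\alpha-\frac43\alpha(1-\alpha)(2-\alpha)-m_3}{24}\,c^3+O(c^4)
\label{eq:drig}
\end{equation}
as $c\to0$. The coefficient is approximately $0.0037$. The DRIG is thus correct through order $c^2$ and no further. By Theorem~\ref{thm:finite}, two weights already give an error $O(c^4)$. Solving for them with \eqref{eq:disc} gives, after rounding,
\begin{equation}
cJ_2(c)\approx1.198\,(1-e^{-0.613c})+0.129\,(1-e^{-2.068c}).
\end{equation}

At high density, low orders are not accurate. The first four partial sums of $\sum_ka_k$ are $1$, $1.5$, $1.736$ and $1.837$, while published simulations give $4\theta_2\approx2.19$ \cite{zt}. For a fixed small $k$, the DRIG may well be closer to the RGG at such densities. What Theorems~\ref{thm:jam} and~\ref{thm:finite} add is a guaranteed error that tends to zero with $k$ at all densities at once.

\subsection{Comparison with the density expansion}

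Some resummation is necessary. A finite radius of convergence has been observed numerically for lattice RSA \cite{wang}. For the RGG it follows from a construction of Bouch \cite{bouch}; see Appendix~\ref{app:comp}.

\begin{proposition}
\label{prop:div}
For $d\ge2$, the Taylor series $\sum_j(-c)^jm_j/(j+1)!$ of $J$ has a finite radius of convergence, which is at least one.
\end{proposition}

\section{Conclusion and Future work}
\label{sec:concl}

The volumes of sequences with prescribed records determine the statistics of RSA on an RGG through explicit convergent series. At the level of fluid limits, the geometry can be replaced without loss by cliques of random size. These statements concern the classical process, and we have proved nothing about its relation to the quantum dynamics.

Several problems remain. The coefficient $m_j$ is an integral in $jd$ dimensions, and we offer no fast way to evaluate it. The exponent $\kappa$ that our proof yields is very small, whereas Feder's law \cite{feder} puts the distance to saturation at order $t^{-1/d}$. Our series for $Q$ covers finite densities only, and we have not shown that $Q$ is negative at every density. Finally, the equations of \cite{nb} allow a distance-dependent blockade probability and have the same sign structure, so we expect the results at finite density to extend to a soft blockade.

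\appendix

\section{Proof of Theorem~\ref{thm:jam}}
\label{app:jam}

\subsection{Void probabilities are Laplace transforms}

For use in Appendix~\ref{app:corr}, we allow the spatial arrival intensity $\mu$ to be Lebesgue measure plus finitely many point masses of total weight $h\ge0$. In this subsection, $m_j(D)$ is defined by \eqref{eq:mj} with $\mu(\mathrm dx_i)$ in place of $\mathrm dx_i$.

A \emph{backward path} of length $l$ from $x$ is a sequence of arrivals with decreasing times, the first located in $B_x$ and each later one within distance $r$ of its predecessor. The expected number of such paths before time $t$ is at most $((1+h)t)^l/l!$. Almost surely, the fate of every arrival therefore depends on finitely many earlier ones, and $\eta_t$ is well defined. This argument is standard \cite{py,nb}. Write $V_D(t)=\P[\eta_t\cap D=\emptyset]$.

\begin{lemma}
\label{lem:cm}
Let $D$ be a bounded Borel set and $v=|D|+h$. There is a probability measure $\nu_D$ on $[0,\infty)$ such that
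\begin{equation}
V_D(t)=\int e^{-\lambda t}\nu_D(\mathrm d\lambda),\qquad
\int\lambda^j\nu_D(\mathrm d\lambda)=m_j(D),\qquad
\int e^{\sigma\lambda}\nu_D(\mathrm d\lambda)\le(1-\sigma)^{-v}\quad(0\le\sigma<1).
\end{equation}
\end{lemma}

\begin{proof}
An arrival at $x\in D$ at time $s$ is the first accepted point in $D$ if and only if $\eta_{s-}$ misses $D\cup B_x$. There is at most one such arrival, so the Mecke equation gives
\begin{equation}
1-V_D(t)=\int_0^t\int_DV_{D\cup B_x}(s)\,\mu(\mathrm dx)\dd s .
\label{eq:hier}
\end{equation}
Let $G_j(t)$ be the integral \eqref{eq:mj} with integrand $V_{D_j}(t)$, so that $G_0=V_D$. Since $\mu(D_i)\le v+i$,
\begin{equation}
0\le G_j(t)\le m_j(D)\le v(v+1)\cdots(v+j-1).
\label{eq:mom}
\end{equation}
Apply \eqref{eq:hier} to $D_j$ and integrate over $x_1,\dots,x_j$. This yields $G_j(t)=m_j(D)-\int_0^tG_{j+1}(s)\dd s$. Hence $V_D$ is smooth and $(-1)^jV_D^{(j)}=G_j\ge0$.

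Bernstein's theorem \cite[Ch.~IV]{widder} states that a function on $[0,\infty)$ with this sign pattern is the Laplace transform of a finite positive measure. Its moments are $G_j(0)=m_j(D)$, by monotone convergence. Summing \eqref{eq:mom} against $\sigma^j/j!$ gives the last bound.
\end{proof}

Now take $h=0$, and put $\nu=\nu_{B_0}$ and $\Phi=V_{B_0}$. By the Mecke equation, $\rho(t)=\int_0^t\Phi(s)\dd s$. Balls of diameter $r$ around accepted points are disjoint, so $Z:=\rho(\infty)\le2^d$. It follows that $\nu(\{0\})=0$, that \eqref{eq:rep} holds, and that
\begin{equation}
Z=\int\lambda^{-1}\nu(\mathrm d\lambda),\qquad Z-\rho(t)=\int\lambda^{-1}e^{-\lambda t}\nu(\mathrm d\lambda).
\label{eq:Z}
\end{equation}
Since $m_1=1$, Jensen's inequality gives $\Phi(t)\ge e^{-t}$, and so $\rho(t)\ge1-e^{-t}$.

\subsection{Expansion in Laguerre polynomials}

Let $L_k(\lambda)=\sum_{j=0}^k\binom kj(-\lambda)^j/j!$. With $w=t/(1+t)$ and $\lambda\ge0$, one has \cite[Secs.~5.1, 7.21]{szego}
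\begin{equation}
e^{-\lambda t}=(1-w)\sum_{k=0}^\infty L_k(\lambda)w^k,
\qquad |L_k(\lambda)|\le e^{\lambda/2}.
\label{eq:lag}
\end{equation}
Moreover, $e^{-\lambda}L_k(\lambda)=\E[\mathcal J_0(2\sqrt{\lambda S})]$, where $S$ is Gamma distributed with shape $k+1$ and the Bessel function satisfies $|\mathcal J_0(z)|\le z^{-1/2}$ \cite[Secs.~5.4, 7.31]{szego}. As $\E[S^{-1/4}]\le\E[S^{-1}]^{1/4}=k^{-1/4}$, we obtain
\begin{equation}
|L_k(\lambda)|\le e^{\lambda}(k\lambda)^{-1/4}\qquad(k\ge1,\ \lambda>0).
\label{eq:lag2}
\end{equation}
By Lemma~\ref{lem:cm}, $\ell_k(D)=\int L_k\dd\nu_D$. Integrating \eqref{eq:lag} and taking $\sigma=1/2$ in that lemma gives
\begin{equation}
V_D(t)=(1-w)\sum_{k=0}^\infty\ell_k(D)w^k,\qquad|\ell_k(D)|\le2^{|D|+h}.
\label{eq:void}
\end{equation}

\subsection{The approach to saturation}

We need only a weak form of Feder's law, and prove it directly.

\begin{lemma}
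\label{lem:sat}
There is a $\kappa_0>0$, depending only on $d$, such that $Z-\rho(t)\le Ct^{-\kappa_0}$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $\xi_t$ be the part of $\eta_t$ within distance $4r$ of the origin. By volume counting, $\xi_t$ has at most $M=9^d$ points, and $B_0$ contains at most $3^d$ accepted points. If $E$ is the event that a point of $B_0$ is accepted after time $t$, then $Z-\rho(t)\le3^d\,\P[E]$.

For a finite set $\xi$, put $F(R,\xi)=\max_{|y|\le R}\operatorname{dist}(y,\xi)$, with $F=\infty$ if $\xi$ is empty. Let $R$ be uniform on $[r,2r]$ and independent of the arrivals. On $E$, we have $F(R,\xi_s)>r$ for all $s\le t$.

Set $N=d(M+1)+2$ and $\kappa_0=N^{-(M+1)}$. Define $t_0=t^{\kappa_0}$ and $t_{j+1}=t_j^N$, so that $t_{M+1}=t$, and put $\delta_j=rt_j^{-M-1}$. We may assume that $t_0\ge2$, because $Z-\rho$ is bounded. The set $\xi_s$ changes at most $M$ times, so $\xi_{t_j}=\xi_{t_{j+1}}$ for some $0\le j\le M$. Thus $E$ is contained in the union over $j$ of
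\begin{equation}
E_j'=\{r<F(R,\xi_{t_j})\le r+\delta_j\},\qquad
E_j''=\{F(R,\xi_{t_j})>r+\delta_j,\ \xi_{t_{j+1}}=\xi_{t_j}\}.
\end{equation}

\emph{Bound on $E_j'$.} For $1\le i\le M$, consider the set of $(R,x_1,\dots,x_i)$ with $R\in[r,2r]$, all $|x_l|\le4r$, and $r<F(R,\{x_1,\dots,x_i\})\le r+\delta$. This set is bounded, and $F$ is positively homogeneous of degree one in $(R,x_1,\dots,x_i)$. Every ray from the origin therefore meets the set in length at most $C\delta$. In polar coordinates, its volume is at most $C\delta$. A union bound over all sets of $i$ arrivals before time $t_j$, evaluated by the Mecke equation, now gives
\begin{equation}
\P[E_j']\le C\delta_j\sum_{i=1}^M\frac{t_j^i}{i!}\le\frac{C}{t_j}.
\end{equation}

\emph{Bound on $E_j''$.} Condition on $R$ and on the arrivals up to time $t_j$, and suppose that $F(R,\xi_{t_j})>r+\delta_j$. There is then a ball of radius $\delta_j$, within distance $3r$ of the origin, all of whose points are farther than $r$ from $\xi_{t_j}$. An arrival in this ball during $(t_j,t_{j+1}]$ is either accepted, or blocked by a point accepted after $t_j$ within distance $4r$ of the origin. In both cases $\xi$ changes. The ball has volume $t_j^{-d(M+1)}$, so
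\begin{equation}
\P[E_j'']\le\exp\bigl(-t_j^{-d(M+1)}(t_j^N-t_j)\bigr)\le e^{1-t_j^2}.
\end{equation}
Summing over $j$ gives $\P[E]\le C/t_0$.
\end{proof}

\subsection{From the RGG to infinite volume}

Give the vertices independent arrival times, uniform on $[0,c]$. Excite a vertex at its arrival time if it is still \textsc{unaffected}. The next \textsc{excited} vertex is then always uniform among the \textsc{unaffected} ones, so this construction is RSA. Let $X_n(t)$ be the number of \textsc{excited} vertices at time $t$, and let $U_n(t)=U(X_n(t))$. Note that $T^*=X_n(c)$. The following lemma uses the usual locality argument \cite{py,kmms}.

\begin{lemma}
\label{lem:local}
On the RGG, for each $t\in[0,c]$, $X_n(t)/n\to\rho(t)/c$ and $U_n(t)/n\to(1-t/c)\Phi(t)$ in probability.
\end{lemma}

\begin{proof}
Both on the torus and in $\R^d$, a backward path of length $l$ from a given point exists with probability at most $c^l/l!$. If there is none, the label of a vertex at that point is determined at all times by the arrivals within distance $lr$. As $n\to\infty$, the arrivals within distance $lr$ of two given vertices converge in total variation to two independent Poisson processes of unit intensity.

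Let $n\to\infty$ and then $l\to\infty$. The labels of two vertices become independent. A vertex is \textsc{excited} by time $t$ with limiting probability $c^{-1}\int_0^t\Phi(s)\dd s$. It is \textsc{unaffected} at time $t$ if it arrives later and no \textsc{excited} vertex is within distance $r$, which has limiting probability $(1-t/c)\Phi(t)$. Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{Convergence of the series}

Lemma~\ref{lem:local} shows that $T^*/n\to\rho(c)/c$. Define
\begin{equation}
Z_k=\int\frac{1-L_k(\lambda)}{\lambda}\,\nu(\mathrm d\lambda)=\sum_{j=1}^k(-1)^{j-1}\binom kj\frac{m_{j-1}}{j!}.
\end{equation}
Then $Z_0=0$, and Pascal's rule gives $Z_k-Z_{k-1}=a_k$. The function $\lambda^{-1}e^{\lambda/2}$ is $\nu$-integrable by \eqref{eq:Z} and Lemma~\ref{lem:cm}. We may therefore insert \eqref{eq:lag} into \eqref{eq:rep} and integrate term by term:
\begin{equation}
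\rho(t)=(1-w)\sum_{k\ge0}Z_kw^k=\sum_{k\ge1}a_kw^k .
\label{eq:rhow}
\end{equation}
This is \eqref{eq:J}.

Differentiate \eqref{eq:rhow} with respect to $w$, and use $\mathrm dt/\mathrm dw=(1-w)^{-2}$ and \eqref{eq:void}. Comparing coefficients gives $ka_k=\sum_{i<k}\ell_i(B_0)$, and so $|a_k|\le2$. The terms of \eqref{eq:rhow} beyond the $k$th thus sum to at most $2w^{k+1}/(1-w)=2tw^k$ in absolute value. This proves the first bound in \eqref{eq:Jerr}.

Next, let $\kappa=\min(\kappa_0/2,1/8)$. By \eqref{eq:Z} and Lemma~\ref{lem:sat},
\begin{equation}
\int\lambda^{-1-\kappa}\nu(\mathrm d\lambda)=\frac1{\Gamma(\kappa)}\int_0^\infty t^{\kappa-1}\bigl(Z-\rho(t)\bigr)\dd t<\infty .
\end{equation}
Multiply the bound in \eqref{eq:lag}, raised to the power $1-4\kappa$, by \eqref{eq:lag2}, raised to the power $4\kappa$. This gives $|L_k(\lambda)|\le e^{3\lambda/4}(k\lambda)^{-\kappa}$. Since also $\int e^{3\lambda/4}\nu(\mathrm d\lambda)\le4$, we find
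\begin{equation}
|Z-Z_k|=\Bigl|\int\frac{L_k(\lambda)}{\lambda}\,\nu(\mathrm d\lambda)\Bigr|
\le k^{-\kappa}\int e^{3\lambda/4}\lambda^{-1-\kappa}\nu(\mathrm d\lambda)\le Ck^{-\kappa}.
\end{equation}
This proves \eqref{eq:theta}. Summation by parts shows that, for all $w\in[0,1)$,
\begin{equation}
\Bigl|\sum_{i>k}a_iw^i\Bigr|=(1-w)\Bigl|\sum_{i>k}(Z_i-Z_k)w^i\Bigr|\le Ck^{-\kappa}.
\end{equation}
For $c\ge1$, divide this by $\rho(c)\ge1-e^{-1}$. For $c\le1$, use the first bound in \eqref{eq:Jerr} and $J(c)\ge1-e^{-1}$. The second bound in \eqref{eq:Jerr} follows. \qed

\section{Proof of Theorem~\ref{thm:fluid}}
\label{app:fluid}

Appendix~\ref{app:jam} constructed $\nu$ and proved \eqref{eq:rep} and \eqref{eq:Z}. As $\nu$ has an exponential moment, its moments determine it.

\emph{Limits on a WIG.} Consider the WIG with parameters $(c,\tilde\nu)$, and define $\tilde\rho$ and $\tilde\Phi$ by \eqref{eq:rep} with $\tilde\nu$ in place of $\nu$. We claim that Lemma~\ref{lem:local} holds with these functions.

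Let $\Lambda_1,\dots,\Lambda_K$ be the weights and $S$ their sum. The weights have mean $1/\tilde Z$, so $S/n\to1/c$ and $\max_i\Lambda_i/S\to0$ in probability. Let $I_i$ indicate that no vertex with attribute $i$ has arrived by time $t$. Given the weights, $I_i$ has mean
\begin{equation}
\bigl(1-t\Lambda_i/(cS)\bigr)^n=e^{-t\Lambda_i}+o_\P(1),
\end{equation}
uniformly in $i$. The $I_i$ are pairwise negatively correlated, because $1-x-y\le(1-x)(1-y)$. Hence $X_n(t)=\sum_i(1-I_i)$ has conditional variance at most $K$, and $Y=\sum_i\Lambda_iI_i/S$ has conditional variance at most $\max_i\Lambda_i/S$. By the law of large numbers for the weights,
\begin{equation}
\frac{X_n(t)}{n}\to\frac{\tilde Z}{c}\,\E[1-e^{-t\Lambda_1}]=\frac{\tilde\rho(t)}{c},
\qquad
Y\to\tilde Z\,\E[\Lambda_1e^{-t\Lambda_1}]=\tilde\Phi(t)
\end{equation}
in probability. Condition on the weights, the arrival times, and the attributes of the vertices that arrive by time $t$. Each of the remaining $n(1-t/c)+o_\P(n)$ vertices is then \textsc{unaffected} independently with probability $Y$. This proves the claim.

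\emph{Passage to iteration steps.} On both graphs in the theorem we now have the limits of Lemma~\ref{lem:local}. Let $s=\rho(t)/c$ with $0<t_-<t<t_+<c$. Since $\rho$ is strictly increasing, $X_n(t_-)<\lfloor sn\rfloor<X_n(t_+)$ with probability tending to one. In that case $U_n(t_+)\le U(\lfloor sn\rfloor)\le U_n(t_-)$. Letting $t_\pm\to t$ shows that $U(\lfloor sn\rfloor)/n\to u(s)$ for $0<s<J(c)$. Because $U$ is nonincreasing and $u$ is continuous, with $u(0)=1$ and $u(J(c))=0$, the convergence is uniform on $[0,1]$.

\emph{Uniqueness.} If $\tilde\rho(c)/c=J(c)$ for all $c$, then $\tilde\Phi=\Phi$. Laplace transforms determine measures, so $\tilde\nu=\nu$. \qed

\section{Proof of Theorem~\ref{thm:finite}}
\label{app:finite}

Let $A>0$ be arbitrary. For some $i$, the sequences in \eqref{eq:mj} with $D=B_0$ and $|D_i|\ge A$ have positive volume. Then $m_{i+j}$ is at least a positive constant times $A^j$. The support of $\nu$ is therefore unbounded. In particular, all Gauss rules exist and have positive nodes and weights \cite[Secs.~3.3, 3.4]{szego}. The formula for $J_k$ follows from Appendix~\ref{app:fluid}.

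Suppose that $f^{(2k)}\ge0$ on $[0,\infty)$. Let $P$ be the polynomial of degree at most $2k-1$ that matches $f$ and $f'$ at the nodes of $\nu_k$. The remainder formula for Hermite interpolation gives $f\ge P$ on $[0,\infty)$, so
\begin{equation}
\int f\dd\nu\ge\int P\dd\nu=\int P\dd\nu_k=\int f\dd\nu_k .
\label{eq:gauss}
\end{equation}
The same argument applies with $\nu_{k+1}$ in place of $\nu$.

Define $\Phi_k$ and $\rho_{(k)}$ by \eqref{eq:rep} with $\nu_k$ in place of $\nu$. Taking $f(\lambda)=e^{-\lambda t}$ gives $\Phi_k\le\Phi_{k+1}\le\Phi$, and hence $J_k\le J_{k+1}\le J$. Taking $f(\lambda)=e^{\lambda/2}$ gives $\int e^{\lambda/2}\nu_k(\mathrm d\lambda)\le2$. The measures $\nu$ and $\nu_k$ integrate $L_0,\dots,L_{2k-1}$ identically, so by \eqref{eq:lag},
\begin{equation}
\Phi(t)-\Phi_k(t)=(1-w)\sum_{j\ge2k}w^j\int L_j\dd(\nu-\nu_k)\le4w^{2k}.
\end{equation}
Averaging over $t\in[0,c]$ proves the first error bound.

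Finally, $\rho-\rho_{(k)}$ is nondecreasing. Using Lemma~\ref{lem:sat} at time $\sqrt k$, we get for all $c$ that
\begin{equation}
\rho(c)-\rho_{(k)}(c)\le Z-\rho_{(k)}(\infty)\le Z-\rho_{(k)}(\sqrt k)\le Ck^{-\kappa_0/2}+4\sqrt k\,e^{-\sqrt k}.
\end{equation}
The relative bound follows by treating $c\ge1$ and $c\le1$ separately, as in Appendix~\ref{app:jam}. \qed

\section{Proof of Theorem~\ref{thm:corr}}
\label{app:corr}

\emph{Proof of (i).} The series and the bound are \eqref{eq:void} with $h=0$. We have $L_k(0)=1$, and $L_k(\lambda)\to0$ for $\lambda>0$ by \eqref{eq:lag2}. Dominated convergence gives $\ell_k(D)\to\nu_D(\{0\})$. This equals $\lim_{t\to\infty}V_D(t)=\P[\eta_\infty\cap D=\emptyset]$.

\emph{Proof of (ii).} Let $Y=\{y_1,\dots,y_q\}$. For $p\in[0,1]$, let $\mu_p$ be Lebesgue measure plus a mass $p$ at each point of $Y$. Write $H(p)=\P[Y\subseteq\eta_t]$ for the process with intensity $\mu_p$.

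The event $Y\subseteq\eta_t$ requires an arrival at every $y_i$. There is exactly one at each with probability $(pt)^qe^{-qpt}$, and their times are then independent and uniform. The remaining possibilities have probability $O(p^{q+1})$. Hence
\begin{equation}
H(p)=p^q\rho_q(\mathbf y;t)+O(p^{q+1})\qquad(p\downarrow0).
\label{eq:H1}
\end{equation}
On the other hand, inclusion--exclusion and \eqref{eq:void}, applied with $\mu=\mu_p$, give
\begin{equation}
H(p)=\sum_{D\subseteq Y}(-1)^{\#D}V_D(t)=(1-w)\sum_{k\ge0}P_k(p)w^k,
\qquad P_k(p)=\sum_{D\subseteq Y}(-1)^{\#D}\ell_k(D).
\label{eq:H2}
\end{equation}
Each $m_j(D)$ is the $\mu_p^{\otimes j}$-measure of a fixed set. So $P_k$ is a polynomial in $p$ of degree at most $k$. Since $|D|=0$ and $h\le q$, we have $|P_k|\le4^q$ on $[0,1]$.

Markov's inequality states that $\max_{[0,1]}|P'|\le2k^2\max_{[0,1]}|P|$ for every polynomial $P$ of degree at most $k$ \cite[Sec.~5.1]{be}. Thus $|P_k^{(i)}|\le4^q(2k^2)^i$ on $[0,1]$ for every $i\ge1$. The series \eqref{eq:H2} may therefore be differentiated term by term, and \eqref{eq:H1} yields
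\begin{equation}
\rho_q(\mathbf y;t)=(1-w)\sum_{k\ge0}\frac{P_k^{(q)}(0)}{q!}w^k,
\qquad
\Bigl|\frac{P_k^{(q)}(0)}{q!}\Bigr|\le\frac{(8k^2)^q}{q!}.
\end{equation}

It remains to identify the coefficients. By inclusion--exclusion, $\sum_{D\subseteq Y}(-1)^{\#D}m_j(D)$ is $(-1)^q$ times the $\mu_p^{\otimes j}$-measure of the sequences whose set of records is exactly $Y$. The coefficient of $p^q$ in this measure comes from sequences that use each point mass once and Lebesgue measure in the other positions. It therefore equals $n_j(\mathbf y)$. By \eqref{eq:coef}, $P_k^{(q)}(0)/q!=b_k(\mathbf y)$.

\emph{Proof of (iii).} Consider a sequence of length $j$ whose only records are $0$ and $y$. Every entry is linked to $0$ or to $y$ by steps of length at most $r$ through earlier entries. If $|y|>jr$, no entry linked to $0$ is within distance $r$ of an entry linked to $y$. The admissible sequences are then precisely the interleavings of a sequence with sole record $0$ and a sequence with sole record $y$. Therefore
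\begin{equation}
n_j(0,y)=\bar n_j:=\sum_{i=1}^{j-1}\binom ji m_{i-1}m_{j-i-1}\qquad(|y|>jr).
\end{equation}
So for $|y|>kr$, $b_k(0,y)$ equals $\bar b_k=\sum_{j=2}^k(-1)^j\binom kj\bar n_j/j!$. By (ii), $|\bar b_k|\le32k^4$. The ball of radius $kr$ has volume $k^d$, so $|s_k|\le64k^{d+4}$.

For small $t$, \eqref{eq:rep} gives $\rho(t)=-\sum_{i\ge1}(-t)^im_{i-1}/i!$, and hence $\rho(t)^2=\sum_j(-t)^j\bar n_j/j!$. Substituting $t^j=(1-w)\sum_k\binom kjw^k$ shows that $\rho^2/(1-w)$ has Taylor coefficients $\bar b_k$ as a function of $w$. By \eqref{eq:rhow}, this function is analytic for $|w|<1$, so the expansion holds for all $t$. Consequently,
\begin{equation}
\rho_2(0,y;t)-\rho(t)^2=(1-w)\sum_{k\ge2}\bigl(b_k(0,y)-\bar b_k\bigr)w^k .
\end{equation}
The $k$th term vanishes for $|y|>kr$, and the integral of its absolute value is at most $64k^{d+4}w^k$. The left-hand side is thus integrable, with integral $(1-w)\sum_ks_kw^k$. Finally,
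\begin{equation}
\operatorname{Var}[\#(\eta_t\cap W)]=\rho(t)|W|+\int_W\int_W\bigl(\rho_2(0,x'-x;t)-\rho(t)^2\bigr)\dd x\dd x' .
\end{equation}
Divide by $\rho(t)|W|$ and apply dominated convergence.

\emph{Proof of (iv).} Suppose that the other $n-2$ vertices contain no backward path of length $l$ from $v$ or from $v'$. This fails with probability at most $2c^l/l!$. The labels of $v$ and $v'$ are then determined by the arrivals within distance $lr$ of the two vertices, and these arrivals converge in total variation to a Poisson process. Letting $n\to\infty$ and then $l\to\infty$, the numerator tends to $\rho_2(0,y;c)/c^2$. The denominator tends to $\rho(c)^2/c^2$ by Lemma~\ref{lem:local}. \qed

\section{Proofs for Section~\ref{sec:comp}}
\label{app:comp}

\emph{Derivation of \eqref{eq:drig}.} We use the parameters $\beta,\gamma,\sigma,\xi_0$ of \cite{rs}, and put $A=\beta\gamma$. By definition, $\xi_0=\exp(-A(1-e^{-\gamma}))$ and $\sigma(1-\xi_0)=1-e^{-c}$. The matching conditions are $1+A=1/\alpha$ and $\sigma A\gamma=c$. Theorem~1 of \cite{rs} gives
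\begin{equation}
J_{\mathrm{DRIG}}(c)=e^{-c}+\sigma(s^*-\xi_0)=1-\frac{c\,(1-s^*)}{A\gamma}.
\end{equation}
Here $s^*$ is the zero of the solution of $\tilde u'=-1-\beta\gamma^2e^{-\gamma s}\tilde u$ with $\tilde u(0)=1$. An integrating factor shows that $\int_0^{s^*}\exp(A(1-e^{-\gamma s}))\dd s=1$. Inverting this relation for small $\gamma$ gives
\begin{equation}
\frac{1-s^*}{A\gamma}=\frac12-\frac{1+2A}{6}\gamma+\frac{(1+A)(1+6A)}{24}\gamma^2+O(\gamma^3).
\end{equation}
The matching conditions imply $(1-\xi_0)/(A\gamma)=(1-e^{-c})/c$, that is,
\begin{equation}
1-\frac{1+A}{2}\gamma+\frac{1+3A+A^2}{6}\gamma^2+O(\gamma^3)=1-\frac c2+\frac{c^2}{6}+O(c^3).
\end{equation}
Hence $\gamma=\alpha c+\frac13\alpha^2(1-\alpha)c^2+O(c^3)$. Substitution yields
\begin{equation}
J_{\mathrm{DRIG}}(c)=1-\frac c2+\frac{2-\alpha}{6}c^2-\frac{6-5\alpha-\frac43\alpha(1-\alpha)(2-\alpha)}{24}c^3+O(c^4).
\end{equation}
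Subtracting this from $J(c)=1-c/2+m_2c^2/6-m_3c^3/24+O(c^4)$ gives \eqref{eq:drig}.

\emph{Proof of Proposition~\ref{prop:div}.} By \eqref{eq:mom}, $m_j\le j!$, so the radius is at least one. Bouch proved the following \cite{bouch}; see \cite{tasaki} for an exposition. There is a constant $C_{\mathrm B}$ such that, for infinitely many $j$, some rooted tree in $\mathbb Z^2$ with $j$ edges can be grown from its root, one edge at a time and staying connected, in at least $j!/C_{\mathrm B}^j$ orders.

Embed such a tree in $\R^d$ with lattice spacing $r/2$ and with the root at the origin. Surround every other site by a ball of radius $r/5$. These balls are disjoint and have volume $5^{-d}$. Points in the balls of adjacent sites are within distance $r$ of each other, and the balls of the root's neighbors lie in $B_0$. Each growth order thus contributes a product of $j$ balls to the domain of \eqref{eq:mj}, and different orders contribute disjoint sets. Therefore $m_j\ge j!/(5^dC_{\mathrm B})^j$ for infinitely many $j$, and the radius is at most $5^dC_{\mathrm B}$. \qed

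\end{document}
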